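# A short proof of strong consistency for the integrated $R^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azadkia and Roudaki introduced a dependence measure $\nu$, the integrated $R^2$, and a nearest-neighbour estimator $\nu_n$. Their main theorem states that $\nu_n\to\nu$ almost surely whenever the response is not constant. We give a short, self-contained proof. Averaged over tie-breaking, the estimator is a mean of uniformly bounded leave-one-out statistics, so it suffices to treat one fixed threshold. When the response has atoms, a closed interval in the printed formula must be made half-open. We prove consistency for every nondegenerate law after this correction, and for the printed formula on exactly the class of laws where it holds. We also give a short proof that $\nu$ characterises independence and functional dependence.

## 1. The theorems

Let $(X,Y)$ take values in $\mathbb R^p\times\mathbb R$. Our only standing assumption is that $Y$ is not almost surely constant. Let $\mu$ be the law of $Y$ and $F$ its distribution function. Put $T=\{t:0<F(t)<1\}$ and
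$$
q(t)=\frac{\mathbb E\,\mathrm{Var}(\mathbf 1\{Y\le t\}\mid X)}{F(t)(1-F(t))}\quad(t\in T),\qquad q(t)=0\quad(t\notin T).
$$
Up to a $\mu$-null set, $T$ is the support of $\mu$ with its maximum, if any, removed. Hence $\mu(T)>0$, and $\mu(\,\cdot\mid T)$ is the measure $\tilde\mu$ of [1]. By the law of total variance, the integrated $R^2$ is
$$
\nu:=\int\frac{\mathrm{Var}\big(\mathbb P(Y>t\mid X)\big)}{\mathrm{Var}(\mathbf 1\{Y>t\})}\,d\tilde\mu(t)=1-\frac{\mathbb E\,q(Y)}{\mu(T)}. \tag{1}
$$

Let $(X_i,Y_i)_{i\ge1}$ be i.i.d. copies of $(X,Y)$, and let $\mathcal D_n$ be the sample of the first $n$ pairs. For $n\ge3$ put
$$
R_j=\#\{k\le n:Y_k\le Y_j\},\qquad J_n=\{j\le n:1<R_j<n\}.
$$
For $i\ne j$, let $N(i,j)$ be the index of the Euclidean nearest neighbour of $X_i$ among $\{X_k:k\le n,\ k\ne i,j\}$. Ties are broken uniformly at random, independently for different pairs $(i,j)$. Nothing is assumed about how the choices for different $n$ are related.

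The estimator of [1] is
$$
\nu_n=1-\frac1{|J_n|}\sum_{j\in J_n}\sum_{i\ne j}c_jB_{ij},\qquad
c_j=\frac{n-1}{2(R_j-1)(n-R_j)}=\frac12\Big(\frac1{R_j-1}+\frac1{n-R_j}\Big),
$$
where
$$
B_{ij}=\mathbf 1\big\{\min(Y_i,Y_{N(i,j)})\le Y_j\le\max(Y_i,Y_{N(i,j)})\big\}.
$$
In [1], $|J_n|$ is written $n-n_0$, and $B_{ij}$ is written equivalently in terms of ranks. Let $\nu_n^*$ be the same expression with $B_{ij}$ replaced by
$$
B^*_{ij}=\mathbf 1\big\{\min(Y_i,Y_{N(i,j)})\le Y_j<\max(Y_i,Y_{N(i,j)})\big\}.
$$
If $J_n$ is empty, set both estimators to $0$.

**Theorem 1 (consistency).**

- **(a)** $\nu_n^*\to\nu$ almost surely.
- **(b)** If $\mu$ has no atom in $T$, in particular if $F$ is continuous, then $\nu_n=\nu_n^*$ almost surely. Hence $\nu_n\to\nu$ almost surely.
- **(c)** If $\mu$ has an atom in $T$, then $\nu_n$ does not converge to $\nu$, even in probability.

**Theorem 2 (meaning of the limit).** We have $0\le\nu\le1$. Moreover, $\nu=0$ if and only if $X$ and $Y$ are independent, and $\nu=1$ if and only if $Y=f(X)$ almost surely for some measurable $f$.

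**Why the correction is needed.** In [1, §3], $\nu_n\to\nu$ is asserted for every nonconstant $Y$. As printed, this is false. Let $X=Y$ be a fair coin with values $0$ and $1$, so that $\nu=1$. Suppose the sample contains $a\ge3$ zeros and at least two ones. Then $J_n$ indexes the zeros, and each $j\in J_n$ has $R_j=a$ and $\sum_{i\neq j}B_{ij}=a-1$. Therefore
$$
\nu_n=1-\frac{n-1}{2(n-a)}\longrightarrow0\quad\text{almost surely}.
$$
Part (b) proves the printed assertion in every case where it is true. Part (a) gives the intended assertion for all nondegenerate laws.

## 2. Previous work and what is new

The consistency theorem and Theorem 2 are due to Azadkia and Roudaki [1], who build on Chatterjee [2] and Azadkia and Chatterjee [3]. The difficulty beyond [2, 3] is that the weight $1/(F(1-F))$ is unbounded and, for continuous $F$, not $\mu$-integrable.

The only earlier consistency proof for $\nu_n$ that I know is [1, §7.3]. It imports nearest-neighbour lemmas from earlier work and has three stages:

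1. It replaces the empirical weights by population weights, using the variance-dependent Dvoretzky–Kiefer–Wolfowitz inequality of Bartl and Mendelson [4].
2. It obtains the limit of the mean through integrability estimates, with a continuous case and four further cases.
3. It derives an $O(\log n/n)$ bounded-difference estimate for the whole weighted statistic. This involves five sums, separate arguments for ties, and four subcases for the sample extremes.

The problem with atoms enters in stage 2, where the probability of the closed interval is evaluated by the formula for the half-open one.

The later kernel version of $\nu$ [5] requires a continuous characteristic kernel, which excludes threshold indicators. The martingale approach of [6] concerns the globally normalised rank estimators of sensitivity analysis.

**The new argument.** We never separate the weight from the count it multiplies. Averaged over tie-breaking, their product is bounded by $3^p+1$, and it is evaluated at a threshold $Y_j$ that is independent of the remaining data. A reverse-martingale argument then reduces the theorem to one fixed threshold. There the weight converges by the ordinary strong law, and what remains is an unweighted count with binary labels.

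This removes the empirical-process inequality, the tail estimates and the rank-perturbation calculation. The same argument covers atoms of $X$ and of $Y$. The correction and Theorem 1(c) also appear to be new. For Theorem 2, one observation about increasing unions replaces the two separate arguments of [1, §7.1], which follow [2]. We do not treat the other results of [1], such as rates and variable selection.

**Credit for the ingredients.** Lemma 3(a) below is a form of Stone's lemma [7]. A bound like Lemma 3(c) appears inside stage 3 of [1]. Lemma 4 is the classical convergence of the leave-one-out nearest-neighbour error to the Cover–Hart limit [8, 9, 10]. Lemma 5 combines Doob's reverse-martingale proof of the strong law with the domination device of Maker [11] and Blackwell and Dubins [12], often called Hunt's lemma. All three lemmas are proved in full.

Beyond basic measure theory and the strong law of large numbers, we use two textbook inequalities.

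- **McDiarmid [13].** If $G$ is a function of $m$ independent variables, and changing any one variable changes $G$ by at most $c$, then $\mathbb P(|G-\mathbb EG|\ge s)\le2e^{-2s^2/(mc^2)}$ for $s>0$.
- **Doob [14].** If $M\ge0$ is integrable and $(\mathcal E_n)$ is a decreasing sequence of $\sigma$-fields, then $\mathbb P(\sup_n\mathbb E[M\mid\mathcal E_n]>\varepsilon)\le\mathbb EM/\varepsilon$ for $\varepsilon>0$.

## 3. Three lemmas

Take points $x_1,\dots,x_m\in\mathbb R^p$, not necessarily distinct, with labels $z_i\in\{0,1\}$. Let $\mathcal N_i$ be the set of indices $k\ne i$ that minimise $|x_k-x_i|$. Put
$$
w_{ik}=\frac{\mathbf 1\{k\in\mathcal N_i\}}{|\mathcal N_i|},\qquad e_i=\sum_kw_{ik}\mathbf 1\{z_k\ne z_i\},\qquad L=\sum_ie_i.
$$
Thus $L$ is the expected number of points whose label differs from that of a randomly chosen nearest neighbour. For $m=1$ set $e_1=L=0$. Write $K=3^p+1$.

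**Lemma 3 (deletion).** Let $m\ge2$.

- **(a)** $\sum_iw_{ik}\le3^p$ for every $k$.
- **(b)** Deleting one point changes $L$ by at most $K$.
- **(c)** If exactly $a$ labels equal $1$, then $L\le K\min(a,m-a)$.

*Proof.* (a) Translate so that $x_k=0$. If $r\ge1$ other points equal $0$, each has $w_{ik}=1/r$. So such points contribute at most $1$ in total.

Now consider the indices $i$ with $x_i\ne0$ and $k\in\mathcal N_i$. Any two of them, $i\ne l$, satisfy $|x_i-x_l|\ge\max(|x_i|,|x_l|)$. Hence
$$
2\langle x_i,x_l\rangle\le\min(|x_i|,|x_l|)^2\le|x_i||x_l|.
$$
So the unit vectors $x_i/|x_i|$ and the origin are at mutual distance at least $1$. The open balls of radius $1/2$ around them are disjoint and lie in a ball of radius $3/2$. By volume, there are at most $3^p-1$ such indices.

(b) Delete point $k$, and let $e_i'$ be the new value of $e_i$ for $i\ne k$. Then
$$
e_i=(1-w_{ik})\,e_i'+w_{ik}\mathbf 1\{z_k\ne z_i\}.
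$$
Indeed, if $\mathcal N_i=\{k\}$ then $w_{ik}=1$, and otherwise the new neighbour set is $\mathcal N_i\setminus\{k\}$. Thus $|e_i-e_i'|\le w_{ik}$, and $L$ changes by at most $e_k+\sum_iw_{ik}\le K$.

(c) Delete the points with the rarer label one at a time. At the end $L=0$. ∎

**Lemma 4 (binary labels).** Let $(X_i,Z_i)$ be i.i.d. copies of $(X,Z)\in\mathbb R^p\times\{0,1\}$, and let $L_m$ be the value of $L$ for the first $m$ pairs. Then $L_m/m\to2\,\mathbb E\,\mathrm{Var}(Z\mid X)$ almost surely.

*Proof.* By Lemma 3(b), replacing one pair changes $L_m$ by at most $2K$. McDiarmid's inequality and the Borel–Cantelli lemma give $(L_m-\mathbb EL_m)/m\to0$ almost surely. It remains to find the limit of the mean.

Let $\eta(x)=\mathbb P(Z=1\mid X=x)$, and choose $N$ uniformly from $\mathcal N_1$. Given $X_1,\dots,X_m$ and $N$, the labels $Z_1$ and $Z_N$ are independent with means $\eta(X_1)$ and $\eta(X_N)$. So
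$$
\mathbb EL_m/m=\mathbb P(Z_1\ne Z_N)=\mathbb E\big[\eta(X_1)+\eta(X_N)-2\eta(X_1)\eta(X_N)\big].
$$
Since $\mathrm{Var}(Z\mid X)=\eta(X)-\eta(X)^2$, it suffices to prove
$$
\mathbb E|\eta(X_N)-\eta(X_1)|\to0. \tag{2}
$$
For measurable $f\ge0$, exchangeability and Lemma 3(a) give
$$
\mathbb Ef(X_N)=\frac1m\,\mathbb E\sum_{i,k}w_{ik}f(X_k)\le3^p\,\mathbb Ef(X).
$$
Hence, for any continuous, compactly supported $g$,
$$
\mathbb E|\eta(X_N)-\eta(X_1)|\le K\,\mathbb E|\eta(X)-g(X)|+\mathbb E|g(X_N)-g(X_1)|.
$$
Almost surely $X_1$ lies in the support of its law, so $X_N\to X_1$ almost surely. The last term therefore tends to $0$ by bounded convergence. Such functions $g$ are dense in $L^1$ of the law of $X$, which proves (2). ∎

Write $\mathcal D_n^{-j}$ for $\mathcal D_n$ with the $j$th pair removed.

**Lemma 5 (leave-one-out strong law).** Let $\phi(t;\mathcal D)$ be a bounded measurable function of a real number $t$ and a finite sample $\mathcal D$, invariant under reordering $\mathcal D$. Suppose that for each fixed $t$, $\phi(t;\mathcal D_m)$ converges almost surely to a constant $\psi(t)$. Then
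$$
\frac1n\sum_{j=1}^n\phi(Y_j;\mathcal D_n^{-j})\to\mathbb E\,\psi(Y)\quad\text{almost surely}.
$$

*Proof.* The function $\psi(t)=\lim_m\mathbb E\phi(t;\mathcal D_m)$ is bounded and measurable. Put
$$
\Delta_{n,j}=|\phi(Y_j;\mathcal D_n^{-j})-\psi(Y_j)|,\qquad\bar\Delta_n=\frac1n\sum_{j=1}^n\Delta_{n,j},\qquad M_r=\sup_{n\ge r}\Delta_{n,1}.
$$
By the strong law for the variables $\psi(Y_j)$, it suffices to show that $\bar\Delta_n\to0$ almost surely.

Since $Y_1$ is independent of $(X_i,Y_i)_{i\ge2}$, Fubini's theorem gives $\Delta_{n,1}\to0$ almost surely. By bounded convergence, $\mathbb EM_r\to0$.

Let $\mathcal E_n$ be the $\sigma$-field of events, determined by the infinite data sequence, that are invariant under permuting the first $n$ pairs. These $\sigma$-fields decrease. The variable $\bar\Delta_n$ is $\mathcal E_n$-measurable, and by symmetry $\mathbb E[\Delta_{n,j}\mid\mathcal E_n]$ is the same for all $j\le n$. Hence, for $n\ge r$,
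$$
\bar\Delta_n=\mathbb E[\Delta_{n,1}\mid\mathcal E_n]\le\mathbb E[M_r\mid\mathcal E_n].
$$
Doob's inequality gives $\mathbb P(\sup_{n\ge r}\bar\Delta_n>\varepsilon)\le\mathbb EM_r/\varepsilon$, which tends to $0$ as $r\to\infty$. ∎

## 4. Proof of Theorem 1

### Part (a)

**One threshold.** Given $t$ and a sample $\mathcal D=((x_i,y_i))_{i\le m}$, use the labels $z_i=\mathbf 1\{y_i\le t\}$. Let $a=\sum_iz_i$, and let $L$ be as in Section 3. Define
$$
u(t;\mathcal D)=\mathbf 1\{0<a<m\},\qquad
h(t;\mathcal D)=\begin{cases}\dfrac12\Big(\dfrac La+\dfrac L{m-a}\Big)&\text{if }0<a<m,\\[1ex]0&\text{otherwise.}\end{cases}
$$
By Lemma 3(c), $0\le h\le K$. For each fixed $t$, almost surely,
$$
u(t;\mathcal D_m)\to\mathbf 1\{t\in T\},\qquad h(t;\mathcal D_m)\to q(t).
$$
For $t\in T$ this follows from $a/m\to F(t)$ and Lemma 4. For $t\notin T$ all labels agree almost surely, so $u=h=0$.

**Averaging over thresholds.** Put
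$$
S_n=\sum_{j\in J_n}\sum_{i\ne j}c_jB^*_{ij},\qquad\bar S_n=\mathbb E[S_n\mid\mathcal D_n].
$$
For the sample $\mathcal D_n^{-j}$ and the threshold $t=Y_j$, we have $a=R_j-1$ and $m-a=n-R_j$. Moreover, $B^*_{ij}=1$ exactly when $i$ and $N(i,j)$ have different labels, so $\mathbb E[\sum_{i\ne j}B^*_{ij}\mid\mathcal D_n]=L$. Therefore
$$
|J_n|=\sum_{j=1}^nu(Y_j;\mathcal D_n^{-j}),\qquad\bar S_n=\sum_{j=1}^nh(Y_j;\mathcal D_n^{-j})\le Kn.
$$
Lemma 5, applied to $u$ and to $h$, gives
$$
|J_n|/n\to\mu(T),\qquad\bar S_n/n\to\mathbb E\,q(Y)\qquad\text{almost surely}. \tag{3}
$$

**Random tie-breaking.** A variable $V\in[0,1]$ satisfies $\mathbb E(V-\mathbb EV)^4\le\mathrm{Var}\,V\le\mathbb EV$. Expanding the fourth power shows that a sum $S$ of independent such variables, with $\mathbb ES=\lambda$, satisfies
$$
\mathbb E(S-\lambda)^4\le\lambda+3\lambda^2. \tag{4}
$$
Given $\mathcal D_n$, the sum $S_n$ is of this form, because $c_j\le1$. Its conditional mean is at most $Kn$. Hence
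$$
\sum_n\mathbb E\Big(\frac{S_n-\bar S_n}n\Big)^4\le\sum_n\frac{Kn+3K^2n^2}{n^4}<\infty,
$$
so $(S_n-\bar S_n)/n\to0$ almost surely. By (3), $J_n$ is almost surely nonempty for large $n$, and by (1),
$$
\nu_n^*=1-\frac{S_n}{|J_n|}\to1-\frac{\mathbb E\,q(Y)}{\mu(T)}=\nu\quad\text{almost surely}.\qquad∎
$$

### Part (b)

If $B_{ij}\ne B^*_{ij}$, then $Y_j=Y_k$ for some $k\ne j$. Almost surely, such a tie occurs only at an atom of $\mu$. By hypothesis, the only possible atom is the maximum of the support. In that case $R_j=n$, so $j\notin J_n$. Thus $\nu_n=\nu_n^*$ almost surely. ∎

*Remark (shared tie-breaking).* An implementation may reuse the random choice of neighbour for different $j$. Part (b) remains true if the uniform choices are independent only across $i$, for each fixed $j$. Independence was used only to bound $S_n-\bar S_n$. In case (b) the ranks $R_j$, $j\in J_n$, are distinct, so $\sum_{j\in J_n}c_j\le1+\log n$. Given $\mathcal D_n$, apply (4) to each $\sum_{i\neq j}B^*_{ij}$ and then use Minkowski's inequality. This gives $\mathbb E(S_n-\bar S_n)^4\le4n^2(1+\log n)^4$, which is still summable after division by $n^4$.

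### Part (c)

This part shows that (b) is sharp and is not needed for consistency.

Let $b\in T$ be an atom, and put
$$
W_n=\frac1{n(n-1)}\sum_{j=1}^n\sum_{i\ne j}\mathbf 1\{Y_j=Y_i=Y_{N(i,j)}=b\}\in[0,1].
$$
With probability tending to one, some observed response exceeds $b$. On that event, each pair counted by $W_n$ has $j\in J_n$ and $B_{ij}-B^*_{ij}=1$. We always have $B_{ij}\ge B^*_{ij}$, $c_j\ge1/(n-1)$ and $|J_n|\le n$. So $\nu_n^*-\nu_n\ge W_n$ on that event.

Now use the notation of Lemma 4 with $Z=\mathbf 1\{Y=b\}$ and $m=n-1$. Since $Y_j$ is independent of $\mathcal D_n^{-j}$, (2) and Jensen's inequality give
$$
\mathbb EW_n=\mu(\{b\})\,\mathbb E[\eta(X_1)\eta(X_N)]\to\mu(\{b\})\,\mathbb E[\eta(X)^2]\ge\mu(\{b\})^3>0.
$$
As $W_n$ is bounded, it does not tend to $0$ in probability. Neither, therefore, does $\nu_n^*-\nu_n$, and part (a) finishes the proof. ∎

## 5. Proof of Theorem 2

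Since $0\le q\le1$ and $q$ vanishes off $T$, (1) gives $0\le\nu\le1$. Consider two properties of the event $\{Y\le t\}$:

- **(I)** it is independent of $X$;
- **(M)** it agrees almost surely with $\{X\in C_t\}$ for some Borel set $C_t$.

For $t\in T$, $q(t)=1$ means that $\mathbb P(Y\le t\mid X)$ is almost surely constant, which is (I). Likewise, $q(t)=0$ means that $\mathbf 1\{Y\le t\}=\mathbb P(Y\le t\mid X)$ almost surely, which is (M). For $t\notin T$ both properties hold trivially. So $\nu=0$ if and only if (I) holds for $\mu$-almost every $t$, and $\nu=1$ if and only if (M) does.

In both cases, "almost every" implies "every". Suppose the property holds for all $t\in A$, where $\mu(A)=1$, and fix $s\in\mathbb R$. If $A\cap(-\infty,s]$ is empty, then $\{Y\le s\}$ is null and has both properties. Otherwise, choose a nondecreasing sequence $(t_k)$ in $A\cap(-\infty,s]$ such that every element of this set is at most some $t_k$. Since $Y\in A$ almost surely,
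$$
\{Y\le s\}=\bigcup_k\{Y\le t_k\}\quad\text{almost surely}.
$$
Both (I) and (M) pass to increasing unions, so the property holds at $s$.

Finally, (I) for every $t$ is the independence of $X$ and $Y$. If (M) holds for every $t$, then $Y=f(X)$ almost surely, where $f(x)=\inf\{r\in\mathbb Q:x\in C_r\}$ when this is finite and $f(x)=0$ otherwise. Conversely, $Y=f(X)$ almost surely implies (M) for every $t$. ∎
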